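\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{Random Assignment in Interdependent Networks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhang and Modiano that a random assignment of supply nodes is within a constant factor of optimal. The theorem concerns a graph with $n$ nodes and node connectivity $k=\omega(\log n)$. If each node receives one of $n_c$ colors at random, then with high probability $\Theta(\min(k,n_c))$ colors are needed to cover a node cut.

The original proof quotes a vertex sampling theorem, which holds most of the difficulty. We prove the required sampling bound directly, from a one-line inequality for the two ends of an edge, Menger's theorem, and one differentiation. All constants are explicit, and the argument also covers bidirectional interdependence.
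\end{abstract}

\section{Introduction}
Infrastructure networks draw on one another. A router needs a power station, and one power station may serve many routers, so a few failures in one network can remove many nodes from another. Zhang and Modiano \cite{ZM} measure robustness against such failures by the \emph{supply node connectivity}, the least number of supply nodes whose loss disables a node cut of the dependent network. They represent supply nodes by colors, so that the design problem is to color a graph in such a way that every node cut carries many colors.

With $n_c$ colors and node connectivity $k$, some cut always carries at most $\min(k,n_c)$ colors. Their main result \cite[Theorem 7]{ZM} is that a random coloring of an $n$-node graph achieves this bound to within a constant factor if $k=\omega(\log n)$, and to within a factor $1-\epsilon$ if also $k=\omega(n_c)$. This paper proves both statements by a short argument that assumes nothing about vertex sampling.

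\subsection{Related work}
The proof in \cite{ZM} treats three ranges of $k/n_c$. In each it applies the theorem of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{CGGHK} that keeping each node with probability $p$ is very likely to leave a connected graph, once $kp^2$ is a large multiple of $\log n$. That theorem is proved by sampling in layers, through an intermediate notion of semi-connectivity.

The simplest earlier proof of the sampling theorem that we know is due to Christoph, Hunter and Sudakov \cite[Sections 2 and 3]{CHS}. Its sprinkling step, which is the part needed here, exposes the sample in $\Theta(kp^2)$ rounds and explores components adaptively. It treats short and long Menger paths separately, and combines a doubling lemma with a binomial tail bound to obtain many short paths, which a final round then samples. Ai and Shi \cite[Lemma 3.1]{AS} give a two-round proof, but their error bound grows exponentially with the independence number, so it does not cover general graphs.

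We borrow several ideas. Sampling a dominating set first, and then using Menger's theorem to reduce its number of components, comes from Censor-Hillel, Ghaffari and Kuhn \cite{CGK}. For edge sampling, bounding the rate at which components merge goes back to Lomonosov and Polesskii \cite{LP}, and one crossing edge is selected from each Menger path in \cite[Lemma 2]{BN}. The derivative formula is that of Margulis \cite{M} and Russo \cite{R}. The union bound over groups of colors is from \cite{CGGHK} and the third case of the proof in \cite{ZM}.

\subsection{Our contributions}
The obstacle in vertex sampling is that joining two components may take \emph{two} new nodes. Our main step, inequality (\ref{eq:key}), shows that on average it is enough to add one node at a time: either the first node already causes a merger, or with a fair probability it is in the sample, and then the second node causes one. This gives a differential inequality for the expected number of components. It replaces the many rounds, the adaptive exploration, the distinction between path lengths, the doubling lemma and the tail bounds of \cite{CHS}. A single union bound then proves the theorem of \cite{ZM} for all ratios $k/n_c$. Menger's theorem is the only result we use without proof.

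Section \ref{sc:model} fixes the model. Section \ref{sc:random} proves the sampling bound and the main theorem. Section \ref{sc:twoway} extends the theorem to two networks that supply each other, and Section \ref{sc:conclude} gives a summary.

\section{Colored graph model}
\label{sc:model}
\subsection{Color node cuts and backbones}
Let $G(V,E)$ be a finite simple graph with $n\ge2$ nodes. A \emph{node cut} is a set of nodes whose removal leaves a disconnected graph or a single node. The \emph{node connectivity} is the least size of a node cut, and $G$ is \emph{$k$-connected} if this size is at least $k$. We always take $k\ge1$. By Menger's theorem \cite[Section 3.3]{D}, any two distinct nodes of a $k$-connected graph are joined by $k$ internally disjoint paths. In particular, every node has at least $k$ neighbors.

\begin{defn}[\cite{ZM}]
Suppose that each node has a color. A set of colors is a \emph{color node cut} if the nodes with those colors contain a node cut. We write $\mu$ for the least size of a color node cut.
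\end{defn}

\begin{defn}
A set $S\subseteq V$ is a \emph{backbone} if the induced graph $G[S]$ is connected and every node of $G$, including every node of $S$, has a neighbor in $S$.
\end{defn}

A backbone has at least two nodes, and every superset of a backbone is a backbone. Hence \emph{every node cut meets every backbone}.

\subsection{Notations}
A \emph{$p$-sample} is a random subset of $V$ that contains each node independently with probability $p$. The probability that it is a backbone is nondecreasing in $p$. We write $S+w$ for $S\cup\{w\}$. Logarithms are natural, and asymptotic statements refer to $n\to\infty$.

\section{Maximizing the supply node connectivity by random assignment}
\label{sc:random}
Under a random coloring, the nodes that carry a given set of colors form a $p$-sample for some $p$. We first show that such a sample is very likely to be a backbone.

\subsection{Connectivity under vertex sampling}
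\begin{lem}
\label{th:merge}
Let $G$ be $k$-connected, and let $D\subseteq V$ be a fixed set such that every node outside $D$ has a neighbor in $D$. If $X$ is a $t$-sample with $0\le t<1$, then $G[D\cup X]$ is disconnected with probability at most $n(1-t^2)^{k/2}$.
\end{lem}

\begin{proof}
For each node outside $D$, fix one neighbor in $D$. Given $S\supseteq D$, take $G[S]$ and attach each node outside $S$, as a leaf, to its fixed neighbor. Call the node sets of the resulting components the \emph{cells} of $S$. The cells partition $V$, each of them meets $D$, and their number $c(S)$ is the number of components of $G[S]$. Enlarging $S$ only adds edges, so it can only merge cells.

Let $S=D\cup X$ and $f(t)=\E[c(S)]-1$. The probability that $G[S]$ is disconnected is at most $f(t)$. For a fixed set $R\subsetneq V$ and a node $w$, define
\begin{align*}
q_R&=\Pr(R\text{ is a cell of }S),\\
d_R(w)&=\Pr(R\text{ is a cell of }S\text{ but not of }S+w).
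\end{align*}

\textbf{i) One edge.} Let $uv$ be an edge of $G$ with exactly one end in $R$. Then $R$ is not a cell of any set that contains both $u$ and $v$. Also, the event $u\in S$ has probability at least $t$ and is independent of the set $S+u$. These two facts give, in turn, the first two inequalities in
\begin{align}
d_R(v)&\ge\Pr(u\in S\text{ and }R\text{ is a cell of }S+u)\nonumber\\
&\ge t\Pr(R\text{ is a cell of }S+u)\nonumber\\
&\ge t\,\bigl(q_R-d_R(u)\bigr).\label{eq:key}
\end{align}
The last holds because $q_R-d_R(u)$ is the probability that $R$ is a cell of both $S$ and $S+u$. Adding (\ref{eq:key}) to the same inequality with $u$ and $v$ exchanged, we obtain
\begin{equation}
d_R(u)+d_R(v)\ge\frac{2t}{1+t}\,q_R.\label{eq:edge}
\end{equation}

\textbf{ii) One cell.} Suppose that $q_R>0$. Since every cell meets $D$, there are nodes $x\in D\cap R$ and $y\in D\setminus R$. Take $k$ internally disjoint paths from $x$ to $y$, and on each choose an edge with exactly one end in $R$. These edges can share only the nodes $x$ and $y$, and $d_R(x)=d_R(y)=0$ because both nodes always lie in $S$. Summing (\ref{eq:edge}) over the $k$ edges gives
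\begin{equation}
\sum_{w\in V}d_R(w)\ge\frac{2kt}{1+t}\,q_R,\label{eq:cell}
\end{equation}
which also holds trivially if $q_R=0$.

\textbf{iii) All cells.} The cells destroyed by adding $w$ merge in groups of at least two, so there are at most $2(c(S)-c(S+w))$ of them. Moreover, $\sum_{R\subsetneq V}q_R\ge f(t)$. Summing (\ref{eq:cell}) over $R$ and dividing by two therefore gives
\begin{equation}
\begin{split}
\frac{kt}{1+t}\,f(t)&\le\sum_{w\in V}\E[c(S)-c(S+w)]\\
&=-(1-t)f'(t).
\end{split}\label{eq:ode}
\end{equation}
The equality is the Margulis--Russo formula. To check it, give each node $w$ its own sampling probability $t_w$. Then $\E[c(S)]$ is affine in $t_w$, and raising $t_w$ from $t$ to $1$ turns it into $\E[c(S+w)]$. So the term for $w$ is $-(1-t)$ times the partial derivative in $t_w$, and these partial derivatives sum to $f'(t)$.

By (\ref{eq:ode}), $(1-t^2)f'(t)+ktf(t)\le0$, which says that $f(t)(1-t^2)^{-k/2}$ is nonincreasing. Its value at $t=0$ is $c(D)-1\le n$.
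\end{proof}

\begin{crl}
\label{th:sampling}
In a $k$-connected graph with $n$ nodes, a $p$-sample fails to be a backbone with probability at most $2ne^{-kp^2/8}$.
\end{crl}

\begin{proof}
Let $D$ and $X$ be independent $(p/2)$-samples. Their union is a $p'$-sample with $p'\le p$, so it suffices to prove the bound for $D\cup X$. The probability that some node has no neighbor in $D$ is at most $n(1-p/2)^k$. For every other outcome of $D$, Lemma \ref{th:merge} shows that $D\cup X$ is a backbone except with probability at most $n(1-p^2/4)^{k/2}$. Each of these two bounds is at most $ne^{-kp^2/8}$.
\end{proof}

\begin{rmk}
For $0<\delta<1$ and $p\ge4\sqrt{\log(n/\delta)/k}$, the bound is at most $2\delta^2/n\le\delta$. Thus Corollary \ref{th:sampling} contains the whole of the sampling theorem quoted as Lemma 3 in \cite{ZM}, with its unspecified constant equal to $4$.
\end{rmk}

\subsection{Random color assignment}
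It remains to handle all small sets of failed colors at once. Putting the colors into $O(k)$ groups leaves few enough events for a union bound.

\begin{thm}
\label{th:random}
Let $G$ have $n$ nodes and node connectivity $k$, and give each node one of $n_c$ colors, independently and uniformly. For every $0<\epsilon<1$, with probability at least $1-4ne^{-\epsilon^2k/64}$,
\begin{equation}
(1-\epsilon)\min\Bigl(n_c,\frac{\epsilon^2k}{64}\Bigr)<\mu\le\min(n_c,k).\label{eq:main}
\end{equation}
In particular, if $k=\omega(\log n)$, then $\mu=\Theta(\min(k,n_c))$ with probability $1-n^{-\omega(1)}$. If also $k=\omega(n_c)$, then for each fixed $\epsilon>0$ we have $\mu\ge(1-\epsilon)n_c$ with probability $1-n^{-\omega(1)}$.
\end{thm}

\begin{proof}
A minimum node cut carries at most $\min(n_c,k)$ colors, which proves the upper bound.

Split the colors as evenly as possible into $g=\min(n_c,\lceil\epsilon^2k/64\rceil)$ groups. Each group has at least $\lfloor n_c/g\rfloor\ge n_c/(2g)$ colors. For a family $I$ of at least $\epsilon g$ groups, let $S_I$ be the set of nodes whose color lies in a group of $I$. This is a $p$-sample with $p\ge\epsilon/2$. By Corollary \ref{th:sampling}, the probability that some $S_I$ is not a backbone is at most
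\[
2^g\cdot2ne^{-\epsilon^2k/32}\le4ne^{-\epsilon^2k/64}.
\]
Suppose that every $S_I$ is a backbone. A set of at most $(1-\epsilon)g$ colors misses at least $\epsilon g$ groups. The nodes with those colors therefore miss a backbone, and contain no node cut. Hence $\mu>(1-\epsilon)g$, which proves (\ref{eq:main}).

For fixed $\epsilon$ and $k=\omega(\log n)$, the failure probability is $n^{-\omega(1)}$. Taking $\epsilon=1/2$ gives $\mu>\min(k,n_c)/512$. If $k=\omega(n_c)$, the minimum on the left of (\ref{eq:main}) is eventually $n_c$, which gives the last claim.
\end{proof}

Theorem \ref{th:random} contains both assertions of \cite[Theorem 7]{ZM}. Since the upper bound holds for every coloring, random assignment is within a constant factor of optimal whenever $k=\omega(\log n)$.

\section{Bidirectional interdependence}
\label{sc:twoway}
Zhang and Modiano also consider two networks $G_1$ and $G_2$ that supply each other. Let $G_i$ have $n_i$ nodes and node connectivity $k_i\ge1$. Make $n_{si}$ copies of each node of $G_i$, where $n_1n_{s1}=n_2n_{s2}=N$, and choose a uniformly random perfect matching between the two sets of copies. Two nodes supply each other if they have matched copies. A node fails when all its suppliers are removed. The supply node connectivity $\mu_i$ is the least number of nodes of the other network whose removal makes every node of some node cut of $G_i$ fail.

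The same argument proves their result for this model \cite[Theorem 9]{ZM}. As in \cite{ZM}, we pass to a graph on the copies and compare a sample of fixed size with an independent one.

\begin{thm}
Let $\{i,j\}=\{1,2\}$, $K=k_in_{si}$ and $0<\epsilon<1$. With probability at least $1-8Ne^{-\epsilon^2K/256}$,
\[
(1-\epsilon)\min\Bigl(n_j,\frac{\epsilon^2K}{256}\Bigr)<\mu_i\le\min(n_j,K).
\]
In particular, if $K=\omega(\log N)$, then $\mu_i=\Theta(\min(K,n_j))$ with probability $1-N^{-\omega(1)}$. If also $K=\omega(n_j)$, then for each fixed $\epsilon$ we have $\mu_i\ge(1-\epsilon)n_j$ with probability $1-N^{-\omega(1)}$.
\end{thm}

\begin{proof}
For the upper bound, remove all suppliers of a minimum node cut of $G_i$.

Let $\tilde G$ be the graph on the $N$ copies of nodes of $G_i$, in which two copies are adjacent when their originals are. It is $K$-connected. Indeed, if fewer than $K$ copies are deleted, then fewer than $k_i$ originals lose all their copies. The other originals induce a connected graph with at least two nodes, and hence so do the remaining copies.

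Color each copy by the node of $G_j$ to which it is matched. The originals of a backbone of $\tilde G$ form a backbone of $G_i$. So if some backbone of $\tilde G$ has no color in a set $U$, then removing $U$ from $G_j$ leaves a working node in every node cut of $G_i$.

Split the $n_j$ colors as evenly as possible into $g=\min(n_j,\lceil\epsilon^2K/256\rceil)$ groups, and define the sets $S_I$ in $\tilde G$ as before. Each color occurs exactly $N/n_j$ times, so $S_I$ is a uniformly random set of some fixed size $m\ge\epsilon N/2$. Let $T$ be an $(\epsilon/4)$-sample of $\tilde G$. By Markov's inequality, $|T|\le m$ with probability at least $1/2$. Given $|T|=\ell\le m$, the set $T$ has the distribution of a random $\ell$-subset of $S_I$, so it is no more likely than $S_I$ to be a backbone. By Corollary \ref{th:sampling},
\begin{align*}
\Pr(S_I\text{ is not a backbone})&\le2\Pr(T\text{ is not a backbone})\\
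&\le4Ne^{-\epsilon^2K/128}.
\end{align*}
There are at most $2^g\le2e^{\epsilon^2K/256}$ families $I$. With the stated probability every $S_I$ is therefore a backbone, and then $\mu_i>(1-\epsilon)g$. The asymptotic claims follow as in Theorem \ref{th:random}.
\end{proof}

\section{Conclusion}
\label{sc:conclude}
We proved the random assignment guarantees of Zhang and Modiano, for both one-way and bidirectional dependence, together with the vertex sampling bound on which they rest. The main step is inequality (\ref{eq:key}), which allows nodes to be added one at a time even when a connection needs two of them. We have not tried to optimize the constants in the two theorems.

\begin{thebibliography}{10}
\bibitem{ZM}
J.~Zhang and E.~Modiano, ``Connectivity in interdependent networks,'' arXiv:1709.03034, 2017.

\bibitem{CGGHK}
K.~Censor-Hillel, M.~Ghaffari, G.~Giakkoupis, B.~Haeupler, and F.~Kuhn, ``Tight bounds on vertex connectivity under sampling,'' \emph{ACM Transactions on Algorithms}, vol.~13, no.~2, art.~19, 2017. Preliminary version in \emph{Proc. SODA}, 2015.

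\bibitem{CHS}
M.~Christoph, Z.~Hunter, and B.~Sudakov, ``Thinning and sprinkling: from robust sampling to almost Hamiltonicity,'' arXiv:2609.30165, 2026.

\bibitem{AS}
J.~Ai and Y.~Shi, ``A quadratic refinement of Jackson's Chv\'atal--Erd\H{o}s condition for Hamilton cycles in digraphs,'' arXiv:2606.08401, 2026.

\bibitem{CGK}
K.~Censor-Hillel, M.~Ghaffari, and F.~Kuhn, ``A new perspective on vertex connectivity,'' in \emph{Proc. SODA}, 2014, pp.~546--561.

\bibitem{LP}
M.~V. Lomonosov and V.~P. Polesskii, ``Lower bound of network reliability,'' \emph{Problems of Information Transmission}, vol.~8, pp.~118--123, 1972.

\bibitem{BN}
A.~Belgi and Z.~Nutov, ``Preserving node connectivity: edge sampling, orientations and a question of Lov\'asz,'' arXiv:2612.34646, 2026.

\bibitem{M}
G.~A. Margulis, ``Probabilistic characteristics of graphs with large connectivity,'' \emph{Problemy Peredachi Informatsii}, vol.~10, no.~2, pp.~101--108, 1974.

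\bibitem{R}
L.~Russo, ``On the critical percolation probabilities,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~56, pp.~229--237, 1981.

\bibitem{D}
R.~Diestel, \emph{Graph Theory}, 5th~ed. Springer, 2017.
\end{thebibliography}

\end{document}
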